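# Short Proofs for Detecting Small Induced Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed graph $H$, the $H$-Induced Minor problem asks whether an input graph has $H$ as an induced minor. Eagling-Vose, Martin, Paulusma and Trotignon (2026) gave polynomial-time algorithms for the last open tree on seven vertices, $\mathbb H_2$, and for the last three open graphs on five vertices. We give shorter, elementary proofs of all four results. Our algorithm for $\mathbb H_2$ guesses seven vertices and computes connected components twice. It needs neither windmills nor a shortest path detector. Our algorithms for the three graphs on five vertices run in $O(n^8)$ time and do not use the Robertson–Seymour disjoint paths algorithm.

## 1 Introduction

A graph $H$ is an *induced minor* of a graph $G$ if it can be obtained from $G$ by deleting vertices and contracting edges. For fixed $H$, the problem of deciding whether this is so is called $H$-Induced Minor. If edges may also be deleted, the problem is polynomial-time solvable for every $H$ [10]. For induced minors, Fellows, Kratochvíl, Middendorf and Pfeiffer [7] found a graph $H$ for which it is NP-complete.

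**Known Results.** Hardness persists for some trees [9] and for some subcubic graphs [1], but these examples are large. For small $H$, two earlier results are relevant to us. They refer to the graphs in the table below, whose vertex labels we use throughout.

- Fiala, Kamiński and Paulusma [8] proved polynomial-time solvability for every forest on at most seven vertices other than $\mathbb H_2$.
- Dallard, Dumas, Hilaire and Perez [4], together with Bousquet et al. [2], proved it for every graph on at most five vertices other than $\mathbb K$, $F_1$ and $F_2$.

| Graph | Description | Edges |
|---|---|---|
| $\mathbb K$ | the kite | 12, 23, 24, 34, 35, 45 |
| $F_1$ | $K_4$ with a pendant vertex | 12, 23, 24, 25, 34, 35, 45 |
| $F_2$ | $K_4$ with one edge subdivided | 12, 15, 23, 24, 34, 35, 45 |
| $\mathbb H_2$ | two claws sharing a leaf | 12, 23, 24, 46, 56, 67 |

Eagling-Vose, Martin, Paulusma and Trotignon [6] settled these four cases. For $\mathbb K$, $F_1$ and $F_2$, they make $O(n^{15})$, $O(n^{19})$ and $O(n^{12})$ calls, respectively, to the algorithm of Robertson and Seymour [10] for disjoint connected subgraphs. For $\mathbb H_2$, they first search for models with a small bag, then reduce the remaining case to a configuration called a windmill, and finally find a windmill with the shortest path detector technique of [3]. Their stated running time is $O(n^9)$. More recently, Dallard and Schnyder [5] gave a linear-time algorithm for the gem, another graph on five vertices.

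**Our Results.** In Sections 3–5 we detect $\mathbb K$, $F_1$ and $F_2$ in $O(n^7)$, $O(n^5)$ and $O(n^8)$ time, respectively. The only subroutines are graph search and a test for two disjoint paths between two sets. Combined with [2, 4], this reproves the first classification of [6].

**Theorem 1.** *If $H$ has at most five vertices, then $H$-Induced Minor is in P.*

In Section 6, which can be read directly after Section 2, we detect $\mathbb H_2$ in $O(n^9)$ time. Combined with [8], this reproves the second classification.

**Theorem 2.** *If $H$ is a forest with at most seven vertices, then $H$-Induced Minor is in P.*

The main change is that we minimise only some bags of a model and let the others grow freely. For $\mathbb H_2$, we minimise the bags of the two vertices of degree 3. A path of any length between these bags can then serve as the middle bag. As a result, unless one of the two bags is small, deleting the neighbourhoods of five vertices (sparing two of their members) separates them. No rerouting of paths has to be analysed. The same idea handles $F_2$.

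Several ingredients come from earlier work. Guessing small bags and taking a component for a large one is standard [4, 8]. The exchanges in Lemmas 4 and 5, and the first one in Lemma 10, adapt exchanges from [6]. Shortening a bag of $\mathbb H_2$ by means of a new middle vertex also occurs in [6], within the analysis of the shortest path detector. Lemma 8 applies Thomassen's fundamental cycle method [11]. Our proofs of the four cases assume no result from these papers.

## 2 Preliminaries

Graphs are finite and simple, and $n$ is the number of vertices of the input graph $G$. We identify a vertex $v$ with $\{v\}$, and a component with its vertex set. For $S\subseteq V(G)$, let $N(S)$ be the set of vertices outside $S$ with a neighbour in $S$, and let $N[S]=S\cup N(S)$. The set $S$ is *connected* if $G[S]$ is non-empty and connected. Two disjoint sets are *adjacent* if an edge joins them. Two sets are *anti-complete* if they are disjoint and not adjacent. A path may consist of a single vertex. We will use the following observation:

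$(*)$ If a path starts outside $N[S]$, then its first vertex in $N[S]$, if there is one, lies in $N(S)$.

Let $V(H)=\{1,\dots,h\}$. An *$H$-model* in $G$ is a tuple $\mathcal X=(X_1,\dots,X_h)$ of pairwise disjoint connected sets, called *bags*, such that $X_i$ and $X_j$ are adjacent exactly when $ij\in E(H)$. Such a model exists if and only if $H$ is an induced minor of $G$. If $i$ has degree 1 in $H$, then $X_i$ can always be shrunk to a single vertex.

Let $Z$ be a connected set with $|Z|\ge2$. A vertex $z\in Z$ is *removable* if $Z\setminus\{z\}$ is connected. There are at least two removable vertices, namely the leaves of any spanning tree of $G[Z]$. We will try to *delete* a removable vertex from its bag, or to *move* it to another bag to which it is adjacent. Both operations keep all bags connected, and after a move the two bags involved are still adjacent.

Let $A$, $B$, $K$ be pairwise disjoint, with $K$ connected. We say that $K$ *doubly links* $A$ and $B$ if $K$ contains two disjoint, adjacent, connected sets, each adjacent to both $A$ and $B$.

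**Lemma 3.** *Given $N(A)$ and $N(B)$, we can test in $O(|K|^2)$ time whether $K$ doubly links $A$ and $B$.*

*Proof.* If it does, then $G[K]$ has two vertex-disjoint paths from $N(A)$ to $N(B)$. Conversely, given two such paths, add to one of them the inner vertices of a shortest path between them in $G[K]$. This gives the two required sets. The existence of the two paths is decided by two augmentations of a flow with unit vertex capacities. ∎

## 3 The Kite $\mathbb K$

The graphs $\mathbb K$ and $F_2$ differ only in the edge 15, and our first lemma applies to both.

**Lemma 4.** *Let $H\in\{\mathbb K,F_2\}$, let $\mathcal X$ be an $H$-model in $G$ that minimises $|X_2|+|X_5|$, and let $Z\in\{X_2,X_5\}$ with $|Z|\ge2$. Then $G[Z]$ is a path, and both of its ends are adjacent to $X_1$. One end is the only vertex of $Z$ adjacent to $X_3$, and the other is the only vertex of $Z$ adjacent to $X_4$.*

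*Proof.* Let $z$ and $z'$ be distinct removable vertices of $Z$. By minimality, we do not obtain an $H$-model by deleting one of them or by moving it to $X_1$, $X_3$ or $X_4$.

First, $z$ is adjacent to $X_3\cup X_4$. Otherwise we could move it to $X_1$ if it is adjacent to $X_1$, and delete it if not. The same holds for $z'$, and by symmetry we may assume that $z'$ is adjacent to $X_4$.

Second, $z$ is adjacent to $X_1$. Otherwise we could move it to $X_3$ if it is adjacent to $X_3$, and delete it if not; in both cases $z'$ keeps the bag adjacent to $X_4$. By the same argument, $z'$ is adjacent to $X_1$.

Since $z'$ is adjacent to $X_1$ and $X_4$, and $z$ cannot be deleted, $z$ is the only vertex of $Z$ adjacent to $X_3$. Since $z$ is adjacent to $X_1$ and $X_3$, likewise $z'$ is the only vertex of $Z$ adjacent to $X_4$. A shortest path from $z$ to $z'$ in $G[Z]$ can now replace $Z$, so it equals $G[Z]$. ∎

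**Lemma 5.** *If $G$ has a $\mathbb K$-model, then it has one with $|X_1|=|X_5|=1$ and $|X_2|\le3$.*

*Proof.* Take a model that minimises $|X_2|+|X_5|$, and shrink $X_1$ to a single vertex $u$. As $X_5$ is not adjacent to $X_1$, Lemma 4 gives $|X_5|=1$. Suppose that $|X_2|\ge4$. Let $z,z'$ be the ends of the path $G[X_2]$, and let $p$ be the neighbour of $z$ on it. By Lemma 4,
$$(\{p\},\ \{z,u,z'\},\ X_3,\ X_4,\ X_5)$$
is a $\mathbb K$-model with a smaller second bag, a contradiction. ∎

**Theorem 6.** *$\mathbb K$-Induced Minor can be solved in $O(n^7)$ time.*

*Proof.* Consider all $O(n^5)$ choices of two non-adjacent vertices $u,v$ and a connected set $A$ of at most three other vertices that is adjacent to $u$ but not to $v$. Accept if some component of $G-(A\cup\{v\}\cup N[u])$ doubly links $A$ and $v$. By Lemma 3, this takes $O(n^2)$ time per choice.

If we accept, then the two sets $Y,Y'$ in that component give the model $(\{u\},A,Y,Y',\{v\})$. Conversely, for a model as in Lemma 5, we accept when $(u,A,v)=(X_1,X_2,X_5)$, using the component that contains $X_3\cup X_4$. ∎

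## 4 The Graph $F_1$

A cycle $C$ of a graph $J$ is *good in $J$* if some connected set $D\subseteq V(J)\setminus V(C)$ is adjacent to at least three vertices of $C$. We can test this in quadratic time, as $D$ may be taken to be a component of $J-V(C)$.

**Lemma 7.** *A connected graph $G$ has an $F_1$-model if and only if, for some vertex $u$, the graph $G-N[u]$ contains a cycle that is good in $G-u$.*

*Proof.* Take a model with $X_1=\{u\}$. The set $X_3\cup X_4\cup X_5$ avoids $N[u]$ and contains a cycle $C$ meeting all three of these bags. For each $i\in\{3,4,5\}$, take a shortest path in $G[X_i]$ from $N(X_2)$ to $C$, and add all its vertices but the last to $X_2$. The resulting set shows that $C$ is good in $G-u$.

Conversely, let $u$, $C$ and $D$ be given. Split $C$ into three paths, each adjacent to $D$. With $D$, these form four pairwise adjacent connected sets that avoid $u$, and only $D$ can be adjacent to $u$. Take a shortest path from $u$ to their union, and add its inner vertices to the set containing its last vertex. Now $u$ is adjacent to exactly one of the four sets, so we have an $F_1$-model. ∎

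**Lemma 8.** *Let $U$ be a subgraph of $J$, and let $T$ consist of a spanning tree of each component of $U$. If $U$ contains a cycle that is good in $J$, then it contains one with exactly one edge outside $T$.*

*Proof.* Among the cycles of $U$ that are good in $J$, choose $C$ with the fewest edges outside $T$, and let $D$ be a set showing that $C$ is good. Suppose that $C$ has at least two edges outside $T$. Deleting them splits $C$ into at least two segments. Let $R$ be a shortest path in $T$ whose ends $a,b$ lie in different segments. No inner vertex of $R$ lies on $C$. Each of the two paths $P_1,P_2$ from $a$ to $b$ in $C$ has an edge outside $T$. Hence $C_1=P_1\cup R$ and $C_2=P_2\cup R$ are cycles of $U$ with fewer edges outside $T$ than $C$, so neither is good.

The set $D$ is adjacent to a vertex of $C$ other than $a$ and $b$, say to an inner vertex of $P_1$. Let $K$ be the component of $J-V(C_2)$ containing the inner vertices of $P_1$. It is adjacent to $a$ and $b$, and $C_2$ is not good, so $K$ is a component of $J-\{a,b\}$. It follows that $D\subseteq K$. Thus $D$ avoids $R$, and all its neighbours on $C$ lie on $P_1$. So $C_1$ is good, a contradiction. ∎

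**Theorem 9.** *$F_1$-Induced Minor can be solved in $O(n^5)$ time.*

*Proof.* As $F_1$ is connected, we may assume that $G$ is connected. For each vertex $u$, compute a forest $T$ as in Lemma 8 for $U=G-N[u]$. For each edge $e$ of $U$ outside $T$, test whether the unique cycle of $T+e$ is good in $G-u$. By Lemmas 7 and 8, one of these $O(n^3)$ tests succeeds if and only if $G$ has an $F_1$-model. ∎

## 5 The Graph $F_2$

Here we bound the sizes of $X_2$ and $X_5$, and then separate $X_1$ from $X_3\cup X_4$ by the neighbourhood of one vertex.

**Lemma 10.** *If $G$ has an $F_2$-model, then it has one such that*

*(i) $|X_2|\le2$ and $|X_5|\le2$; and*

*(ii) for some $u\in X_1$, the component $K$ of $G-(X_2\cup X_5\cup N[u])$ containing $X_3\cup X_4$ is anti-complete to $X_1$.*

*Proof.* We first show that a model minimising $|X_2|+|X_5|$ satisfies (i). By symmetry, suppose that $|X_2|\ge3$. Let $z,z'$ be the ends of the path $G[X_2]$ given by Lemma 4, and let $I$ be its set of inner vertices. Then $z$ and $z'$ are non-adjacent, and $I$ is anti-complete to $X_3\cup X_4\cup X_5$. According to whether $I$ is adjacent to $X_1$ or not,
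$$(X_3\cup X_4,\ \{z\},\ X_1,\ I,\ \{z'\})\qquad\text{or}\qquad(I,\ \{z\},\ X_1,\ X_3\cup X_4\cup X_5,\ \{z'\})$$
is an $F_2$-model. This contradicts minimality.

Now, among all models satisfying (i), choose one that minimises $|X_1|$. Then $G[X_1]$ is a path $u_1\dots u_k$ in which only $u_1$ is adjacent to $X_2$ and only $u_k$ is adjacent to $X_5$. Let $u=u_1$, and suppose that $K$ meets $N[X_1]$. Let $R$ be a shortest path in $G[K]$ from $X_3\cup X_4$ to $N[X_1]$. We may assume that it starts in $X_3$, and so avoids $X_4$. By $(*)$, $R$ avoids $X_1$, and only its last vertex $w$ is adjacent to $X_1$. Let $i$ be the least index with $wu_i\in E(G)$. As $w\notin N[u_1]$, we have $i\ge2$. Hence
$$(\{u_1,\dots,u_{i-1}\},\ \ X_2,\ \ X_3\cup V(R),\ \ X_4\cup X_5\cup\{u_{i+1},\dots,u_k\},\ \ \{u_i\})$$
is an $F_2$-model that satisfies (i) and has a smaller first bag, a contradiction. ∎

**Theorem 11.** *$F_2$-Induced Minor can be solved in $O(n^8)$ time.*

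*Proof.* Consider all $O(n^6)$ choices of two anti-complete connected sets $A,B$ of size at most 2, a vertex $u\notin A\cup B$, and a component $K$ of $G-(A\cup B\cup N[u])$. Let $M$ be the component of $G-(A\cup B\cup N[K])$ containing $u$. Accept if $M$ is adjacent to both $A$ and $B$, and $K$ doubly links $A$ and $B$. This takes $O(n^2)$ time per choice.

If we accept, then the two sets $Y,Y'$ in $K$ give the model $(M,A,Y,Y',B)$. Conversely, take $A=X_2$, $B=X_5$, $u$ and $K$ as in Lemma 10. Then $X_1\subseteq M$, so we accept. ∎

## 6 The Graph $\mathbb H_2$

An $\mathbb H_2$-model is *optimal* if it minimises $|X_2|+|X_6|$ over all $\mathbb H_2$-models in $G$, and $X_i=\{x_i\}$ is a single vertex for each leaf $i\in\{1,3,5,7\}$. We place no condition on $X_4$. If $G$ has an $\mathbb H_2$-model, then it has an optimal one. We write $L=\{x_1,x_3,x_5,x_7\}$. By symmetry, the next lemma also holds for $X_2$, $x_1$ and $x_3$.

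**Lemma 12.** *In an optimal model with $|X_6|\ge4$, each of $x_5$ and $x_7$ has exactly one neighbour in $X_6$. These two neighbours are distinct removable vertices of $X_6$.*

*Proof.* A removable vertex $z$ of $X_6$ cannot be deleted, so it is the only vertex of $X_6$ adjacent to $X_j$ for some $j\in\{4,5,7\}$. As there are at least two removable vertices, it suffices to rule out $j=4$.

Suppose that $z$ is the only vertex of $X_6$ adjacent to $X_4$. Since $z$ cannot be moved to $X_4$, it is adjacent to $x_5$ or $x_7$, say to $x_7$. Let $p_1\dots p_k$ be a shortest path in $G[X_6]$ from $p_1=z$ to $N(x_5)$. This path is induced, and it can replace $X_6$, so $k=|X_6|\ge4$. Replace $(X_5,X_6,X_7)$ by
$$\begin{cases}(\{p_4\},\ \{p_1,p_2,p_3\},\ \{x_7\})&\text{if }x_7p_4\notin E(G),\\[2pt] (\{p_2\},\ \{p_1,x_7\},\ \{p_4\})&\text{if }x_7p_4\in E(G).\end{cases}$$
None of $p_2,p_4,x_7$ is adjacent to $X_4$, so we obtain an $\mathbb H_2$-model. This contradicts optimality. ∎

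**Lemma 13.** *In an optimal model with $|X_2|,|X_6|\ge4$, let $a$ and $a'$ be the neighbours of $x_1$ and $x_3$ in $X_2$, and let $b$ be the neighbour of $x_5$ in $X_6$. Then $X_2$ is contained in a component $A$ of*
$$G-\big(N[L\cup\{b\}]\setminus\{a,a'\}\big),$$
*and $A$ is anti-complete to $X_5\cup X_6\cup X_7$.*

*Proof.* By Lemma 12, the only vertices of $X_2$ in $N[L\cup\{b\}]$ are $a$ and $a'$, so $A$ exists. The set $A\setminus X_2$ is anti-complete to $L\cup\{b\}$. In particular, $A$ is anti-complete to $X_5\cup X_7$.

Suppose that $A$ meets $N[X_6]$. Take a shortest path in $G[A]$ from $X_2$ to $N[X_6]$, and let $Z$ consist of all its vertices but the first. Then $Z$ is a connected subset of $A\setminus X_2$ that is adjacent to $X_2$. By $(*)$, it is disjoint from $X_6$ and adjacent to $X_6$. As $Z$ is anti-complete to $L\cup\{b\}$, it is adjacent to $X_6\setminus\{b\}$. By Lemma 12, the set $X_6\setminus\{b\}$ is connected and adjacent to $x_7$, whereas $b$ is not adjacent to $x_7$. Hence
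$$(X_1,\ X_2,\ X_3,\ Z,\ \{b\},\ X_6\setminus\{b\},\ X_7)$$
is an $\mathbb H_2$-model, which contradicts optimality. ∎

**Theorem 14.** *$\mathbb H_2$-Induced Minor can be solved in $O(n^9)$ time.*

*Proof.* Consider all $O(n^7)$ choices of four distinct, pairwise non-adjacent vertices $x_1,x_3,x_5,x_7$, forming a set $L$, and three further vertices $a,a',b$, not necessarily distinct. For each choice, try two candidates for a set $A$:

- the set $\{a,a',b\}$; and
- the component of $G-(N[L\cup\{b\}]\setminus\{a,a'\})$ containing $a$.

Discard $A$ unless it is connected, disjoint from $L$, adjacent to both $x_1$ and $x_3$, and adjacent to neither $x_5$ nor $x_7$. Otherwise, compute the components of
$$G-\big(N[A\cup\{x_1,x_3\}]\cup\{x_5,x_7\}\big).$$
Accept if one of them, $B$, is adjacent to $x_5$, to $x_7$ and to some vertex $c\in N(A)\setminus N[L]$. This takes $O(n^2)$ time per choice.

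If we accept, then $(\{x_1\},A,\{x_3\},\{c\},\{x_5\},B,\{x_7\})$ is an $\mathbb H_2$-model.

Conversely, let $\mathcal X$ be an optimal model with $|X_2|\le|X_6|$, and consider its vertices $x_1,x_3,x_5,x_7$. Some candidate $A$ is connected, contains $X_2$, avoids $L$ and is anti-complete to $X_5\cup X_6\cup X_7$. Indeed, if $|X_2|\le3$, then $X_2$ itself is a candidate, and otherwise Lemma 13 provides one. This candidate is not discarded, and $X_6$ lies in one of the computed components, $B$, which is therefore adjacent to $x_5$ and $x_7$.

Take a path from $X_6$ to $X_2$ whose inner vertices lie in $X_4$, and let $c$ be its first vertex in $N[A]$. By $(*)$, $c\in N(A)$, so $c$ is an inner vertex. Thus $c\in X_4$, which gives $c\notin N[L]$. All vertices before $c$ lie in $B$, so $B$ is adjacent to $c$, and we accept. ∎

## 7 Conclusions

Theorems 6, 9, 11 and 14 give elementary algorithms for the four cases settled in [6], and so complete the proofs of Theorems 1 and 2.

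Bags of size 3 cannot be avoided in Section 6. Take a path $p_1p_2p_3x$ and add a vertex $q$ adjacent to $p_1$, $p_2$ and $p_3$. Join two copies of this graph by a new vertex adjacent to both copies of $p_1$. The resulting subcubic graph has an $\mathbb H_2$-model in which $X_2$ and $X_6$ are the copies of $\{p_1,p_2,p_3\}$. No connected set of at most two vertices has three pairwise non-adjacent neighbours, so every model has $|X_2|,|X_6|\ge3$. In that situation, the last lemma of [6, Section 6] asserts that some vertex is adjacent to every vertex of $X_2\cup X_6$, which is impossible here. The bound of 2 in the definition of a small model in [6] is therefore too low. The theorem itself is unaffected, as Theorem 14 shows.

Our arguments do not settle $K_{3,3}$, or the double star with three leaves at each centre, both of which are listed as open in [6]. For the double star, the two large bags are adjacent, so there is no middle bag to absorb a connecting path. It would also be interesting to know how far the exponent in Theorem 14 can be reduced.
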